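\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}

\title{$\Omega$-results for the vertical Sato--Tate law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta(p)$ be the discrepancy between the Frobenius traces of all elliptic curves over $\FF_p$ and the Sato--Tate measure. We prove that $\sqrt p\,\Delta(p)$ exceeds $\exp(\exp(c\sqrt{\log\log p}))$ for infinitely many primes, so that the error term in Birch's theorem is not $O(p^{-1/2}(\log p)^A)$ for any $A$. We also prove that $\sqrt p\,\Delta(p)\geq(\log p)^{1/2-o(1)}$ for every large prime. Both results are unconditional. The proofs combine Maier's matrix method with an approximate positivity property of elementary symmetric polynomials.
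\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $p\geq5$ be a prime and let $\mathcal E_p$ be the set of the $p(p-1)$ nonsingular equations $y^2=x^3+ax+b$ over $\FF_p$. For $E\in\mathcal E_p$ put $t(E):=p+1-\#E(\FF_p)$. By a theorem of Birch \cite{Birch}, the numbers $t(E)/(2\sqrt p)$ become equidistributed, as $p\to\infty$, with respect to the measure $\mathrm d\ST:=\frac2\pi\sqrt{1-x^2}\,\mathrm dx$ on $[-1,1]$. We ask how large the error term
\[
\Delta(p):=\sup_{I}\left|\frac{\#\{E\in\mathcal E_p:\ t(E)/(2\sqrt p)\in I\}}{p(p-1)}-\ST(I)\right|
\]
can be, where $I$ runs over the subintervals of $[-1,1]$. Counting isomorphism classes instead of equations changes $\Delta(p)$ by $O(1/p)$ only.

There are $2p+O(1)$ isomorphism classes. If their traces were drawn independently from the Sato--Tate measure and rounded to integers, then almost surely the discrepancy would be $O(p^{-1/2}\sqrt{\log p})$ for all $p$. Our first theorem shows that the actual traces do not obey this bound, nor any bound with a higher power of the logarithm.

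\begin{thm}\label{thm:main}
Let $0<c<\sqrt{\log2}$ and $\varepsilon>0$. If $X$ is large enough, then at least $X^{1-\varepsilon}$ primes $p\leq X$ satisfy
\[
\Delta(p)\geq\frac1{\sqrt p}\exp\left(\exp\left(c\sqrt{\log\log p}\right)\right).
\]
In particular, there is no constant $A$ for which $\Delta(p)\ll p^{-1/2}(\log p)^A$.
\end{thm}

These primes lie in a specially chosen residue class. A smaller gain over $p^{-1/2}$ holds with no condition on $p$.

\begin{thm}\label{thm:all}
Every sufficiently large prime $p$ satisfies
\[
\Delta(p)\gg\frac1{\sqrt p}\cdot\frac{\sqrt{\log p}}{(\log\log p)^{9}}.
\]
\end{thm}

\subsection{Background on the vertical Sato--Tate law}
Birch's proof, from 1968, computes moments by means of Deuring's class number formula and the Eichler--Selberg trace formula. A power saving is given by Banks and Shparlinski \cite[Lemma 9]{BanksShparlinski}, and it was extended to general finite fields by Murty and Prabhu \cite{MurtyPrabhu}.

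\begin{thm*}[Banks and Shparlinski; Murty and Prabhu]
We have $\Delta(p)\ll p^{-1/4}$.
\end{thm*}

Gekeler \cite{Gekeler} expressed the proportion of curves with a given trace as a product of local densities. Starting from his formula, David, Koukoulopoulos and Smith \cite{DKS} established equidistribution almost down to the spacing between consecutive traces; see also Ma \cite{Ma}.

\begin{thm*}[David, Koukoulopoulos and Smith]
Fix $\varepsilon>0$ and $A\geq1$. If $I\subseteq[-1,1]$ is an interval of length at least $p^{-1/2+\varepsilon}$, then the proportion of $E\in\mathcal E_p$ with $t(E)/(2\sqrt p)\in I$ is $\ST(I)\left(1+O_{A,\varepsilon}((\log p)^{-A})\right)$.
\end{thm*}

The only earlier lower bounds that we know of come from individual isogeny classes, that is, from intervals $I$ reduced to a point. Trivially $\Delta(p)\gg p^{-1/2}$. The fluctuations in the size of these classes were studied by McKee \cite{McKee} and by Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite{BHLR}, and they imply that $\sqrt p\,\Delta(p)$ is unbounded. However, one class contributes only $O(\log p\,(\log\log p)^2)$ to this quantity \cite[\S1]{Lenstra}, and at most a power of $\log\log p$ under the generalised Riemann hypothesis. The deviations found here build up over many consecutive traces.

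Our theorems do not determine the order of $\Delta(p)$. They are compatible with the bound $\Delta(p)\ll_\varepsilon p^{-1/2+\varepsilon}$, which remains open.

\subsection{Irregularities of class numbers}
Maier \cite{Maier} showed that the primes are irregularly distributed in short intervals by comparing the row and column sums of a matrix whose columns are arithmetic progressions. Granville and Soundararajan \cite{GS} extended his method to a wide class of sequences whose density in certain residue classes modulo primes $\ell$ differs from the mean by a fixed proportion. The traces of elliptic curves are far less biased: the relative density of the class $t$ modulo $\ell$ is $1+g_\ell(t)$, where $g_\ell(t)$ is close to $\frac1\ell\bigl(\frac{t^2-4p}{\ell}\bigr)$.

To make these small biases act together, we take $p$ congruent, modulo many primes $\ell$, to a small integer $r$ with a large number of divisors. For every $d\mid r$ the integer $t=d+r/d$ makes $t^2-4r$ a square, and so all the $g_\ell(t)$ are positive at once. Such $t$ are very sparse. We bring them out by isolating the part of degree $k$ in $\prod_\ell(1+g_\ell(t))$, for a large even $k$. This part is never much below zero, so all other $t$ may be discarded without estimating any character sum over primes. Positivity serves a similar purpose in the work of Aistleitner \cite{Aistleitner} and of Bondarenko and Seip \cite{BondarenkoSeip} on large values of $\zeta(s)$.

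For Theorem \ref{thm:all} the prime $p$ is given, and we use the part of degree two. We bound its variance from below, again by discarding terms, and then pass to its maximum as in Littlewood's inequality for bilinear forms \cite{Littlewood}.

\subsection{Notation and structure}
The letters $p$ and $\ell$ denote primes. We write $\e(x):=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. The functions $\tau$, $\mu$, $\varphi$ and $\lambda$ are the divisor function and the functions of M\"obius, Euler and Liouville. The $k$-th elementary symmetric polynomial in the entries of a real vector $\mathbf x$ is $\sigma_k(\mathbf x)$. Constants implied by $O$, $\ll$ and $\gg$ may depend on $c$ and $\varepsilon$, and are otherwise absolute.

Section \ref{sec:lemmas} collects the tools and reduces both theorems to lower bounds for sums of symmetric polynomials. The theorems are proved in Sections \ref{sec:main} and \ref{sec:all}. The reduction rests on Proposition \ref{prop:AP}, whose proof is postponed to Section \ref{sec:AP}.

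\section{Auxiliary lemmas and local densities}\label{sec:lemmas}

For integers $t$ and $n\geq1$ let
\[
\rho_n(t):=\#\{x\bmod n:\ x^2-tx+p\equiv0\pmod n\}.
\]
For $|t|<2\sqrt p$ and $\operatorname{Re}s>1$ we set
\begin{equation}\label{eq:L}
L_t(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{n\geq1}\frac{\rho_n(t)}{n^s}.
\end{equation}

\begin{lem}[Class number formula]\label{lem:Deuring}
Let $|t|<2\sqrt p$ and write $t^2-4p=D_0f^2$, where $D_0$ is a fundamental discriminant with character $\chi_{D_0}$. Then
\begin{equation}\label{eq:Zagier}
L_t(s)=L(s,\chi_{D_0})\sum_{d_1d_2\mid f}\mu(d_1)\chi_{D_0}(d_1)\,d_1^{-s}d_2^{1-2s},
\end{equation}
and the proportion of $E\in\mathcal E_p$ with $t(E)=t$ equals
\[
\frac{\sqrt{4p-t^2}}{2\pi p}\,L_t(1).
\]
In particular, $L_t(1)\geq0$.
\end{lem}

\begin{proof}
The substitution $x\mapsto2x-t$ shows that $\rho_n(t)$ counts the classes modulo $2n$ whose square is $t^2-4p$ modulo $4n$. Thus \eqref{eq:Zagier} is contained in \cite[Proposition 3]{Zagier}; see also \cite[Lemma 2.1]{SY}. By Dirichlet's formula, $\pi^{-1}\sqrt{4p-t^2}\,L_t(1)$ is the Hurwitz class number of $4p-t^2$. By Deuring's theorem \cite[\S1]{Lenstra}, the proportion in question is this class number divided by $2p$.
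\end{proof}

\begin{lem}[Weil]\label{lem:Weil}
If $p\nmid n$, then
\[
\rho_n(t)=\frac1n\sum_{h\bmod n}S(h,hp;n)\,\e\left(-\frac{ht}n\right),
\]
and the Kloosterman sums satisfy $|S(h,hp;n)|\leq\tau(n)(h,n)^{1/2}n^{1/2}$.
\end{lem}

\begin{proof}
Since $p\nmid n$, the number $\rho_n(t)$ counts the invertible classes $x$ modulo $n$ with $x+p\bar x\equiv t$. Detecting this congruence with additive characters gives the identity. The bound is \cite[Corollary 11.12]{IK}.
\end{proof}

\begin{lem}[Linnik]\label{lem:Linnik}
There is an absolute constant $C$ such that, if $Q$ is large, $(r,Q)=1$ and $X\geq Q^C$, then the number of primes $p\leq X$ with $p\equiv r\pmod Q$ is $\gg X/(Q^{3/2}\log X)$.
\end{lem}

\begin{proof}
This follows from \cite[Corollary 18.8]{IK}.
\end{proof}

\begin{lem}[V.~Markov]\label{lem:Markov}
Let $1\leq k\leq K$ be integers. If a real polynomial of degree at most $K$ is bounded in absolute value by $B$ on $[0,1]$, then its $k$-th coefficient is at most $B(3K/k)^{2k}$ in absolute value.
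\end{lem}

\begin{proof}
On $[-1,1]$, the $k$-th derivative of a polynomial of degree at most $K$ is bounded by $K^{2k}/(1\cdot3\cdots(2k-1))$ times the maximum modulus of the polynomial \cite[\S2.7]{Rivlin}. After a linear change of variable, the coefficient is therefore at most
\[
\frac{2^kK^{2k}B}{k!\cdot1\cdot3\cdots(2k-1)}=\frac{(2K)^{2k}B}{(2k)!}\leq B\left(\frac{eK}{k}\right)^{2k}.\qedhere
\]
\end{proof}

The next lemma is the positivity statement mentioned in the introduction. Two-sided bounds for $\sigma_k$ were obtained by Gopalan and Yehudayoff \cite{GY} and by Tao \cite{Tao}. They necessarily involve $\sum_ix_i$, whereas the following one-sided bound does not.

\begin{lem}[Approximate positivity]\label{lem:positivity}
If $\mathbf x$ is a real vector, $v:=(\sum_ix_i^2)^{1/2}$ and $k\geq2$ is even, then
\[
\sigma_k(\mathbf x)\geq-(6v)^k.
\]
\end{lem}

\begin{proof}
Put $s_j:=\sum_ix_i^j$, so that $|s_j|\leq v^j$ for $j\geq2$. We use the classical identity
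\[
k!\,\sigma_k(\mathbf x)=\sum_{w\in\mathfrak S_k}\operatorname{sgn}(w)\prod_{\gamma\text{ a cycle of }w}s_{|\gamma|}.
\]
The trivial permutation contributes $s_1^k$. At most $k^j$ permutations move exactly $j$ points, and each of them contributes at most $v^j|s_1|^{k-j}$ in absolute value. With $M:=\max(|s_1|,2kv)$ we obtain
\[
\left|k!\,\sigma_k(\mathbf x)-s_1^k\right|\leq\sum_{j=2}^k(kv)^j|s_1|^{k-j}\leq\frac{M^k}2.
\]
Since $k$ is even, $\sigma_k(\mathbf x)\geq0$ if $M=|s_1|$. Otherwise $\sigma_k(\mathbf x)\geq-(2kv)^k/k!\geq-(2ev)^k$.
\end{proof}

We now introduce the local densities. For an odd prime $\ell\neq p$ define
\begin{equation}\label{eq:g}
g_\ell(t):=\frac{1}{\ell^2-1}\left(\ell\left(\frac{t^2-4p}{\ell}\right)+1\right).
\end{equation}
Thus $g_\ell(t)$ equals $1/(\ell-1)$, $1/(\ell^2-1)$ or $-1/(\ell+1)$ according as the Legendre symbol is $1$, $0$ or $-1$. This symbol equals $\rho_\ell(t)-1$, so Lemma \ref{lem:Weil} gives
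\begin{equation}\label{eq:gFourier}
g_\ell(t)=\sum_{h=1}^{\ell-1}\widehat g_\ell(h)\,\e\left(-\frac{ht}\ell\right),\qquad\widehat g_\ell(h):=\frac{S(h,hp;\ell)}{\ell^2-1}\ll\ell^{-3/2}.
\end{equation}

The column sums of our Maier matrix are evaluated by the following proposition.

\begin{prop}[Class numbers along progressions]\label{prop:AP}
Let $p$ be a large prime, $q\leq p^{1/30}$ an odd squarefree positive integer and $U:=\lfloor p^{2/5}\rfloor$. For every integer $0\leq a\leq p^{2/5}$ we have
\[
\frac1U\sum_{0\leq u<U}L_{a+qu}(1)=\prod_{\ell\mid q}\bigl(1+g_\ell(a)\bigr)+O\bigl(p^{-1/20}\bigr).
\]
\end{prop}

For a large real number $z$ we write from now on
\[
\PP:=\{\ell:\ z/2<\ell\leq z\},\qquad Q:=\prod_{\ell\in\PP}\ell,\qquad\mathbf g(t):=(g_\ell(t))_{\ell\in\PP}.
\]
By the prime number theorem, $\#\PP\sim z/(2\log z)$ and $\log Q\sim z/2$. Since $|g_\ell(t)|\leq1/(\ell-1)$, for large $z$ and all $t$ we have
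\begin{equation}\label{eq:norms}
\sum_{\ell\in\PP}|g_\ell(t)|\leq\frac12\qquad\text{and}\qquad\sum_{\ell\in\PP}g_\ell(t)^2\leq\frac1{36z}.
\end{equation}

\begin{prop}[Reduction to symmetric polynomials]\label{prop:reduction}
Let $z$ be larger than a suitable absolute constant and let $p\geq Q^{30}$. If $k\geq2$ and $1\leq H\leq\min(z^k,Q)$ are integers, then for every $a\in\ZZ$
\[
\biggl|\sum_{j=1}^H\sigma_k\bigl(\mathbf g(a+j)\bigr)\biggr|\leq\bigl(\pi\sqrt p\,\Delta(p)+2\bigr)(6\log z)^{2k}.
\]
\end{prop}

\begin{proof}
By periodicity we may assume that $0\leq a<Q$. Let $q\mid Q$, $U:=\lfloor p^{2/5}\rfloor$ and $w(x):=\sqrt{1-x^2/(4p)}$. For $0\leq u<U$ we apply the definition of $\Delta(p)$ to the traces in $(a+qu,a+qu+H]$. By Lemma \ref{lem:Deuring} this gives
\[
\biggl|\sum_{j=1}^Hw(a+j+qu)L_{a+j+qu}(1)-\int_{a+qu}^{a+qu+H}w(x)\,\mathrm dx\biggr|\leq\pi\sqrt p\,\Delta(p).
\]
All arguments of $w$ lie in $[0,2p^{13/30}]$, where $w(x)=1+O(p^{-2/15})$. We average over $u$, using that $L_t(1)\geq0$, and apply Proposition \ref{prop:AP} for each $j$. The resulting products are $O(1)$ by \eqref{eq:norms}, so the total error is $O(Hp^{-1/20})=O(p^{-1/60})$. Hence
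\begin{equation}\label{eq:Maier}
\biggl|\sum_{j=1}^H\Bigl(\prod_{\ell\mid q}\bigl(1+g_\ell(a+j)\bigr)-1\Bigr)\biggr|\leq\pi\sqrt p\,\Delta(p)+1\qquad\text{for all }q\mid Q.
\end{equation}

We extract the terms of degree $k$ by a device familiar from the analysis of Boolean functions (see for instance \cite{DMP}). Let $\theta\in[0,1]$ and choose $q$ at random, including each $\ell\in\PP$ independently with probability $\theta$. Taking expectations in \eqref{eq:Maier}, we find that the polynomial
\[
F(\theta):=\sum_{j=1}^H\Bigl(\prod_{\ell\in\PP}\bigl(1+\theta g_\ell(a+j)\bigr)-1\Bigr)=\sum_{i\geq1}\theta^i\sum_{j=1}^H\sigma_i\bigl(\mathbf g(a+j)\bigr)
\]
is bounded in absolute value by $\pi\sqrt p\,\Delta(p)+1$ on $[0,1]$. By \eqref{eq:norms}, its $i$-th coefficient is at most $H2^{-i}$ in absolute value. The terms of degree greater than $K:=\lfloor2k\log z\rfloor$ therefore contribute at most
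\[
H2^{-K}\leq2z^{k(1-2\log2)}\leq1
\]
on $[0,1]$. It remains to apply Lemma \ref{lem:Markov} to the sum of the terms of degree at most $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume that $\varepsilon<1/2$. Put $c_1:=(c+\sqrt{\log2})/2$ and
\[
z:=\frac{\log X}{\log\log X},\qquad m:=\left\lfloor\exp\left(c_1\sqrt{\log z}\right)\right\rfloor.
\]
Then $Q=X^{o(1)}$ and $m=z^{o(1)}$. Let $r:=\ell_1\cdots\ell_m$ be the product of the first $m$ primes, so that $\log r\sim m\log m$. Since $\ell_m<z/2$, we have $(r,Q)=1$. By Lemma \ref{lem:Linnik}, at least $X^{1-\varepsilon}$ primes satisfy
\[
\sqrt X\leq p\leq X\qquad\text{and}\qquad p\equiv r\pmod Q.
\]
We fix any one of them and note that $p\geq Q^{30}$.

Let $W:=\sqrt m\log\ell_m$. If $d$ is a uniformly chosen divisor of $r$, then $\log d$ has mean $\frac12\log r$ and variance $\frac14\sum_{i\leq m}(\log\ell_i)^2\leq W^2/4$. By Chebyshev's inequality and the symmetry $d\mapsto r/d$, at least $\frac38\cdot2^m$ divisors of $r$ lie in $(\sqrt r,e^W\sqrt r\,]$. The map $d\mapsto d+r/d$ is injective on this range. Therefore the set
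\[
\mathcal T:=\left\{d+\frac rd:\ d\mid r,\ \sqrt r<d\leq e^W\sqrt r\right\}
\]
consists of at least $\frac38\cdot2^m$ integers in $[1,H]$, where $H:=\lfloor2e^W\sqrt r\rfloor$. We have $\log H\sim\frac12m\log m$, and in particular $H\leq Q$. Let $k$ be the least even integer with $z^{k/2}\geq H$. Then
\begin{equation}\label{eq:k}
k=(1+o(1))\frac{m\log m}{\log z}\qquad\text{and}\qquad 2\leq k\leq m.
\end{equation}

Suppose that $t=d+r/d\in\mathcal T$. Then
\[
t^2-4p\equiv\left(d-\frac rd\right)^2\pmod Q.
\]
By \eqref{eq:g}, every entry of $\mathbf g(t)$ is positive, and $g_\ell(t)=1/(\ell-1)$ unless $\ell$ divides $d-r/d$. As $0<d-r/d\leq H$, there are only $O(\log H)=z^{o(1)}$ such exceptions. At least $n_0:=\lceil z/(3\log z)\rceil\geq k$ entries of $\mathbf g(t)$ thus exceed $1/z$, and
\begin{equation}\label{eq:special}
\sigma_k\bigl(\mathbf g(t)\bigr)\geq\binom{n_0}{k}z^{-k}\geq\left(\frac{n_0}{kz}\right)^k\geq(3k\log z)^{-k}.
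\end{equation}
For the remaining $t\in[1,H]$ we use only Lemma \ref{lem:positivity} and \eqref{eq:norms}, which give
\begin{equation}\label{eq:other}
\sigma_k\bigl(\mathbf g(t)\bigr)\geq-z^{-k/2}\geq-\frac1H.
\end{equation}
Adding \eqref{eq:special} and \eqref{eq:other}, we arrive at
\[
\sum_{t=1}^H\sigma_k\bigl(\mathbf g(t)\bigr)\geq\frac38\cdot2^m(3k\log z)^{-k}-1.
\]
Proposition \ref{prop:reduction} with $a=0$ now yields
\begin{equation}\label{eq:final}
\pi\sqrt p\,\Delta(p)+3\geq\frac38\cdot2^m\bigl(108\,k(\log z)^3\bigr)^{-k}.
\end{equation}
Since $\log\log z=o(\log m)$, it follows from \eqref{eq:k} that
\[
k\log\bigl(108\,k(\log z)^3\bigr)\leq(1+o(1))\frac{m(\log m)^2}{\log z}=(c_1^2+o(1))\,m.
\]
Now $c_1^2<\log2$, so \eqref{eq:final} implies that $\sqrt p\,\Delta(p)\geq e^{\delta m}$ for large $X$, with $\delta:=(\log2-c_1^2)/2$. Finally, $\log z\sim\log\log X$ and $c_1>c$, whence
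\[
\delta m\geq\exp\left(c\sqrt{\log\log X}\right)\geq\exp\left(c\sqrt{\log\log p}\right)
\]
for large $X$. This proves the theorem.\qed

\begin{rem}
The proof of Proposition \ref{prop:reduction} uses only intervals of $H$ consecutive traces, and here $H=p^{o(1)}$. The deviation in Theorem \ref{thm:main} is thus already attained on an interval $I$ of length $p^{-1/2+o(1)}$. The shape of the bound reflects the balance in \eqref{eq:final} between the $2^m$ divisors of $r$ and the factor $k^{-k}$, which comes from the scarcity of integers of size about $r$ with no prime factor above $z$.
\end{rem}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

We take $z:=(\log p)/30$, so that $p\geq Q^{30}$, and $H:=\lfloor\eta z^2/\log z\rfloor$, where $\eta\in(0,1)$ is a small absolute constant. For distinct $\ell,\ell'\in\PP$ put
\[
C_{\ell,\ell'}(a):=\sum_{j=1}^Hg_\ell(a+j)g_{\ell'}(a+j),\qquad G(a):=\sum_{\ell<\ell'}C_{\ell,\ell'}(a)=\sum_{j=1}^H\sigma_2\bigl(\mathbf g(a+j)\bigr).
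\]
By Proposition \ref{prop:reduction} with $k=2$, it is enough to prove that
\begin{equation}\label{eq:goal}
\max_a|G(a)|\gg z^{1/2}(\log z)^{-5}.
\end{equation}

Let $a$ be uniformly distributed modulo $Q$, so that its residues modulo the primes of $\PP$ are independent. The function $C_{\ell,\ell'}$ depends only on $a\bmod\ell$ and $a\bmod\ell'$, and by \eqref{eq:gFourier} it has mean zero in each of these variables separately. The fractions $h/\ell+h'/\ell'$ with $0<h<\ell$ and $0<h'<\ell'$ are distinct and nonzero modulo $1$, so \eqref{eq:gFourier} also gives
\begin{equation}\label{eq:Csup}
C_{\ell,\ell'}(a)\ll z^{-3}\sum_{0<b<\ell\ell'}\left\|\frac b{\ell\ell'}\right\|^{-1}\ll\frac{\log z}z.
\end{equation}

We first bound $V:=\sum_{\ell<\ell'}\EE\,C_{\ell,\ell'}^2$ from below. Let $\gamma_\ell(b):=\EE\,g_\ell(a)g_\ell(a+b)$. Then $\gamma_\ell(0)\gg z^{-2}$, because $|g_\ell|\geq1/(\ell+1)$ on all but at most two classes. Moreover, by \eqref{eq:gFourier} and Parseval's identity,
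\begin{equation}\label{eq:gamma}
\sum_{b\bmod\ell}\gamma_\ell(b)^2=\ell\sum_{h=1}^{\ell-1}|\widehat g_\ell(h)|^4\ll z^{-4}.
\end{equation}
Expanding the squares and using independence, we have
\[
V=\sum_{j,j'=1}^H\sigma_2\bigl((\gamma_\ell(j-j'))_{\ell\in\PP}\bigr).
\]
The terms with $j=j'$ contribute $\gg H(\#\PP)^2z^{-4}\gg\eta(\log z)^{-3}$. To the others we apply the inequality $\sigma_2(\mathbf x)\geq-\frac12\sum_ix_i^2$. Since $H\geq z$, it follows from \eqref{eq:gamma} that they subtract at most
\[
O\left(\#\PP\cdot H\cdot\frac Hz\cdot z^{-4}\right)=O\bigl(\eta^2(\log z)^{-3}\bigr).
\]
Neither implied constant depends on $\eta$. Fixing $\eta$ small enough, we conclude that
\begin{equation}\label{eq:V}
V\gg(\log z)^{-3}.
\end{equation}

By averaging over all partitions, we can write $\PP=\PP_1\sqcup\PP_2$ so that the pairs with one prime in each part contribute at least $V/2$ to $V$. For $\ell\in\PP_1$ set
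\[
Y_\ell:=\sum_{\ell'\in\PP_2}C_{\ell,\ell'}.
\]
The part of $G$ coming from pairs inside $\PP_1$ is the average of $G$ over the residues modulo the primes of $\PP_2$, and the same holds with the two parts exchanged. Hence $|\sum_{\ell\in\PP_1}Y_\ell|\leq3\max_a|G(a)|$ everywhere.

If we fix the residues modulo the primes of $\PP_2$, then each $Y_\ell$ becomes a real function of $a\bmod\ell$ with mean zero. Its maximum is thus at least half of its mean modulus, and by the Chinese remainder theorem these maxima are attained simultaneously. Averaging over the fixed residues, we obtain
\begin{equation}\label{eq:Littlewood}
\max_a|G(a)|\geq\frac16\sum_{\ell\in\PP_1}\EE|Y_\ell|.
\end{equation}

If instead we fix $a\bmod\ell$, then $Y_\ell$ is a sum of independent variables with mean zero. Together with \eqref{eq:Csup}, this shows that
\[
\sum_{\ell\in\PP_1}\EE\,Y_\ell^2\geq\frac V2\qquad\text{and}\qquad\EE\,Y_\ell^4\ll(\#\PP)^2\left(\frac{\log z}z\right)^4\ll\left(\frac{\log z}z\right)^2.
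\]
By H\"older's inequality, $(\EE\,Y_\ell^2)^{3/2}\leq\EE|Y_\ell|\cdot(\EE\,Y_\ell^4)^{1/2}$. A second application of H\"older's inequality and \eqref{eq:V} therefore give
\[
\sum_{\ell\in\PP_1}\EE|Y_\ell|\gg\frac z{\log z}\sum_{\ell\in\PP_1}\bigl(\EE\,Y_\ell^2\bigr)^{3/2}\gg\frac z{\log z}\cdot\frac{V^{3/2}}{(\#\PP)^{1/2}}\gg\frac{z^{1/2}}{(\log z)^5}.
\]
With \eqref{eq:Littlewood}, this proves \eqref{eq:goal} and hence the theorem.\qed

\section{Proof of Proposition \ref{prop:AP}}\label{sec:AP}

The argument adapts to $t^2-4p$, and to arithmetic progressions, the treatment of the discriminants $t^2-4$ by Soundararajan and Young \cite{SY}. Throughout, $t=a+qu$ with $0\leq u<U$, so that $0\leq t\leq2p^{13/30}<2\sqrt p$. We put $Z:=p^{3/5}$ and take $\varepsilon>0$ small.

By \eqref{eq:L}, the Dirichlet coefficients of $L_t(s)$ are
\[
b_N(t):=\sum_{mn=N}\lambda(m)\rho_n(t).
\]
By \eqref{eq:Zagier}, they are also the Dirichlet convolution of $\chi_{D_0}$ with a finitely supported sequence whose absolute values sum to at most $\sum_{d_1d_2\mid f}d_2\ll f^{1+\varepsilon}$. The P\'olya--Vinogradov inequality thus gives, uniformly in $x$,
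\[
\sum_{N\leq x}b_N(t)\ll f^{1+\varepsilon}|D_0|^{1/2}\log|D_0|\ll p^{1/2+\varepsilon}.
\]
Hence the Dirichlet series of $L_t(s)$ converges for $\operatorname{Re}s>0$, and partial summation yields
\begin{equation}\label{eq:truncation}
L_t(1)=\sum_{mn\leq Z}\frac{\lambda(m)\rho_n(t)}{mn}+O\bigl(p^{-1/10+\varepsilon}\bigr).
\end{equation}

Next let $n\leq Z$, so that $p\nmid n$, and let $\rho_n^*$ be the mean value of the periodic function $\rho_n$ on the whole progression $a+q\ZZ$. We insert Lemma \ref{lem:Weil} and average over $u$. The frequencies $h$ with $n\mid hq$ contribute exactly $\rho_n^*$. Summing a geometric series for each of the others, we get
\[
\frac1U\sum_{0\leq u<U}\rho_n(a+qu)-\rho_n^*\ll\frac{\tau(n)}{U\sqrt n}\sum_{\substack{h\bmod n\\ n\nmid hq}}(h,n)^{1/2}\left\|\frac{hq}n\right\|^{-1}.
\]
For a given integer $j$, the congruence $hq\equiv j\pmod n$ has at most $q$ solutions $h$, and each of them satisfies $(h,n)\mid(j,n)$. The right-hand side is therefore
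\[
\ll\frac{q\,\tau(n)\sqrt n}U\sum_{1\leq j\leq n/2}\frac{(j,n)}j\ll\frac{q\,n^{1/2+\varepsilon}}U.
\]
When \eqref{eq:truncation} is averaged over $u$, these errors add up to $O(qZ^{1/2+\varepsilon}/U)=O(p^{-1/15+\varepsilon})$. Thus
\begin{equation}\label{eq:averaged}
\frac1U\sum_{0\leq u<U}L_{a+qu}(1)=\sum_{mn\leq Z}\frac{\lambda(m)\rho_n^*}{mn}+O\bigl(p^{-1/15+\varepsilon}\bigr).
\end{equation}

To evaluate the main term, put $d:=(n,q)$. The progression $a+q\ZZ$ covers uniformly the $n/d$ classes modulo $n$ that are congruent to $a$ modulo $d$. The number of invertible $x$ modulo $n$ with $x+p\bar x\equiv a\pmod d$ is $\rho_d(a)\varphi(n)/\varphi(d)$. As $q$ is squarefree, it follows that
\[
\rho_n^*=\frac dn\cdot\frac{\varphi(n)}{\varphi(d)}\,\rho_d(a)=\prod_{\ell\mid n,\ \ell\nmid q}\left(1-\frac1\ell\right)\prod_{\ell\mid(n,q)}\rho_\ell(a).
\]
We use the last expression to define $\rho_n^*$ for all $n\geq1$, and set $b_N^*:=\sum_{mn=N}\lambda(m)\rho_n^*$. A comparison of Euler factors shows that, for $\operatorname{Re}s>1$,
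\[
\sum_{N\geq1}\frac{b_N^*}{N^s}=\zeta(2s)\prod_{\ell\nmid q}\left(1-\frac1{\ell^{s+1}}\right)\prod_{\ell\mid q}\left(1+\left(\frac{a^2-4p}\ell\right)\frac1{\ell^s}\right).
\]
In particular,
\[
\sum_{N\geq1}\frac{|b_N^*|}{N^{3/4}}\leq\zeta(3/2)\,\zeta(7/4)\,\tau(q)\ll q.
\]
The identity therefore remains valid at $s=1$, where by \eqref{eq:g} its right-hand side equals $\prod_{\ell\mid q}(1+g_\ell(a))$. The terms with $N>Z$ contribute $O(qZ^{-1/4})=O(p^{-7/60})$. Inserting this into \eqref{eq:averaged}, with $\varepsilon=1/60$, completes the proof.\qed

\end{document}
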